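\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Helicoidal solutions by monotone iteration]{Helicoidal solutions of the fractional Allen-Cahn equation by monotone iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cinti, D\'avila and del Pino that the fractional Allen-Cahn equation in $\R^3$ has a screw-invariant solution whose zero set is a prescribed helicoid, whenever the pitch exceeds an explicit threshold. The solution is obtained by iterating the resolvent, starting from an elementary function. The only estimate needed is one application of the maximum principle for the classical heat equation. The same estimate shows that the threshold is sharp.
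\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with bounded entire solutions of the fractional Allen-Cahn equation
\begin{equation}\label{AC}
(-\Delta)^\al u+F'(u)=0\quad\mbox{in }\R^3,
\end{equation}
where $0<\al<1$ and $F$ is a double-well potential. By this we mean that
\begin{itemize}
\item $F$ is even and of class $C^{2,\gamma}$, with $\gamma>\max\{0,1-2\al\}$,
\item $F$ attains its minimum exactly at $\pm1$, and $F''(0)<0$.
\end{itemize}
The model case is $F(t)=\frac14(1-t^2)^2$.

For the classical Allen-Cahn equation, del Pino, Musso and Pacard \cite{DMP} constructed solutions which vanish on a helicoid and are invariant under screw motion. Their problem is also discussed by Sourdis \cite[Remark 2.10]{So}, and Agudelo, K\"ubler and Weth \cite{AKW} study solutions with the same symmetry for nonlinear Schr\"odinger equations. The fractional case is due to Cinti, D\'avila and del Pino \cite{CDP}.\footnote{We refer to the arXiv version of \cite{CDP}. The equation is printed there as $(-\Delta)^\al u=F'(u)$. The sign is a misprint: the energy minimized there and the threshold $\la_*$ both correspond to \eqref{AC}.} They pass to the Caffarelli-Silvestre extension, solve a one-dimensional problem, and minimize a weighted energy in growing cylinders. They then take a limit, and show by an energy comparison with cut-off functions that it is not zero. Our aim is to prove their theorem without any of these steps.

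Let us fix the notation. Points of $\R^3=\C\times\R$ are written $x=(z,s)$. For $\la>0$ we put $k:=\pi/\la$, and define the helicoid and the screw motions by
$$
H_\la:=\{(te^{i\theta},\theta/k)\,:\,t,\theta\in\R\},\qquad
\sigma_\la^\beta(z,s):=(e^{i\beta}z,\,s+\beta/k).
$$
A function $u$ is \emph{screw-invariant} if $u\circ\sigma_\la^\beta=u$ for all $\beta\in\R$. We also use the half-turn about the real axis,
$$
\rho(z,s):=(\bar z,-s).
$$
The threshold is
$$
\la_*:=\frac{\pi}{(-F''(0))^{1/(2\al)}},\qquad\mbox{so that}\qquad \la>\la_*\iff k^{2\al}<-F''(0).
$$
The following is the main theorem of \cite{CDP} (Theorem 1.1 there).

\begin{theorem}\label{exist}
Let $F$ be a double-well potential and let $\la>\la_*$. Then \eqref{AC} has a screw-invariant classical solution $u$ whose zero set is exactly $H_\la$. Moreover $|u|\le1$ and $u\circ\rho=-u$.
\end{theorem}

In \cite{CDP} it is assumed in addition that
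\begin{equation}\label{hp}
F''(0)\,t\le F'(t)\quad\mbox{for all }t\ge0.
\end{equation}
We need this condition only for the converse.

\begin{theorem}\label{nonexist}
Let $F$ be a double-well potential satisfying \eqref{hp}, and let $\la\le\la_*$. Let $u$ be a bounded screw-invariant solution of \eqref{AC} which vanishes on $H_\la$. Then $u\equiv0$ in each of the following cases:
\begin{itemize}
\item[(a)] $u\cdot(u\circ\rho)\le0$, as happens when $u\circ\rho=-u$;
\item[(b)] $F''\ge F''(0)$ on $\R$, as happens for the model potential.
\end{itemize}
Moreover, no bounded screw-invariant solution has zero set exactly $H_\la$.
\end{theorem}

The companion nonexistence result, \cite[Theorem 1.2]{CDP}, is stated without (a) or (b), and we do not prove it in that generality. Case (a) does contain all the solutions to which the argument given there applies; see Remark \ref{scope}.

The proof of Theorem \ref{exist} rests on two observations. First, a screw-invariant function which is odd under $\rho$ stays so under the heat flow. It therefore vanishes on $H_\la$ at all times, and the usual parabolic maximum principle applies on one side of the helicoid. Second, the resolvent of $(-\Delta)^\al$ is a positive superposition of heat operators. Hence a subsolution for $-\Delta$, which can be written down explicitly, also serves for $(-\Delta)^\al$.

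The tools are classical. Monotone iteration is the method of \cite{Sa}, and it was used for saddle-shaped solutions of the local equation in \cite{CT}. The work closest to ours in method is that of Felipe-Navarro and Sanz-Perela \cite{FS1,FS2}. They construct saddle-shaped solutions of nonlocal equations by monotone iteration, with a maximum principle for odd functions which they derive from an inequality for an averaged kernel. Here such an inequality is replaced by Bochner's subordination \cite{SSV}; subordination of the heat flow with Dirichlet conditions is studied in \cite{SV}. The half-turn $\rho$ appears in \cite[Section 6]{CDP}, where it shows that $H_\la$ has zero nonlocal mean curvature. Our contribution is to combine these ideas with the explicit function \eqref{phi}, so that the whole construction takes place directly in $\R^3$.

The rest of the paper is arranged in this way:
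\begin{itemize}
\item Section 2 collects standard facts on $(-\Delta)^\al$ and describes the symmetry class.
\item Section 3 contains the subsolution and the comparison lemma.
\item Section 4 contains the proof of Theorem \ref{exist}.
\item Section 5, which is not needed for existence, contains the proof of Theorem \ref{nonexist}.
\end{itemize}

\section{Preliminaries}

Let $p_t(x)=(4\pi t)^{-3/2}e^{-|x|^2/4t}$ and $P_tv:=p_t*v$. Fix $M>0$. The function $\mu\mapsto(M+\mu^\al)^{-1}$ is completely monotone on $(0,\infty)$, being the composition of the completely monotone function $(M+\cdot)^{-1}$ with a positive function whose derivative is completely monotone. By Bernstein's theorem it is the Laplace transform of a positive measure $\nu$ (see \cite[Section XIII.4]{Fe} for both facts):
\begin{equation}\label{nu}
\int_0^\infty e^{-\mu t}\,d\nu(t)=\frac1{M+\mu^\al}\qquad\mbox{for }\mu>0.
\end{equation}
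Letting $\mu\to0$ and $\mu\to\infty$, we see that $\nu$ has mass $1/M$ and no atom at $0$. Thus $G:=\int_0^\infty p_t\,d\nu(t)$ is a positive radial function with integral $1/M$, and its Fourier transform is $(M+|\xi|^{2\al})^{-1}$. For bounded measurable $v$ we set
$$
Kv:=G*v=\int_0^\infty P_tv\,d\nu(t).
$$
Then $Kv$ is continuous, $\|Kv\|_\infty\le\|v\|_\infty/M$, and
\begin{equation}\label{res}
\big((-\Delta)^\al+M\big)Kv=v
\end{equation}
in the sense of distributions. Indeed, for $\zeta\in C_c^\infty(\R^3)$ we have $(-\Delta)^\al\zeta\in L^1$ and $G*((-\Delta)^\al\zeta+M\zeta)=\zeta$, and \eqref{res} follows from Fubini's theorem.

Bounded distributional solutions of \eqref{AC} are classical, by the following standard result \cite[Lemma 4.4]{CS}: \emph{if $f\in C^{1,\gamma}(\R)$ with $\gamma>\max\{0,1-2\al\}$, then every bounded solution of $(-\Delta)^\al u=f(u)$ in $\R^n$ is of class $C^2$, with bounded first and second derivatives.}

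We shall work in the space
$$
X:=\{v:\R^3\to\R\ \mbox{bounded, continuous and screw-invariant},\ v\circ\rho=-v\}.
$$
Since $P_t$ and $K$ commute with isometries, they map $X$ into itself. Every $v\in X$ vanishes on $H_\la$, because $\rho$ fixes the line $\{(t,0):t\in\R\}$ and the screw motions of this line sweep out $H_\la$.

Finally, writing $z=x_1+ix_2$, we put
$$
\psi(z,s):=\im(\bar ze^{iks})=x_1\sin ks-x_2\cos ks,\qquad \Omega:=\{\psi>0\}.
$$
The function $\psi$ is screw-invariant, $\psi\circ\rho=-\psi$, and $\{\psi=0\}=H_\la$. In particular $\partial\Omega\subset H_\la$, and $\R^3$ is the disjoint union of $\Omega$, $H_\la$ and $\rho(\Omega)$.

\section{The explicit subsolution}

For $R>0$ we define
\begin{equation}\label{phi}
\phi(z,s):=\frac{\psi(z,s)}{\sqrt{R^2+|z|^2}},\qquad \mu:=k^2+\frac4{R^2}.
\end{equation}
Then $\phi\in X$, and $0<\phi<1$ in $\Omega$. Let $q=R^2+|z|^2$. Since $\psi$ is linear in $z$, we have
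$$
\Delta\psi=-k^2\psi,\qquad \nabla\psi\cdot\nabla q^{-1/2}=-q^{-3/2}\psi,\qquad \Delta q^{-1/2}=-2q^{-3/2}+3|z|^2q^{-5/2}.
$$
Therefore
\begin{equation}\label{sub}
-\Delta\phi=\Big(k^2+\frac4q-\frac{3|z|^2}{q^2}\Big)\phi\le\mu\phi\quad\mbox{in }\Omega.
\end{equation}

\begin{lemma}\label{comp}
Let $v\in X$ and $a\ge0$. If $v\ge a\phi$ in $\Omega$, then
$$
Kv\ge\frac{a}{M+\mu^\al}\,\phi\quad\mbox{in }\Omega.
$$
In particular, if $v\ge0$ in $\Omega$, then $Kv\ge0$ in $\Omega$.
\end{lemma}

\begin{proof}
The function $W(x,t):=P_tv(x)-ae^{-\mu t}\phi(x)$ is bounded and continuous for $t\ge0$, and $W(\cdot,0)\ge0$ in $\Omega$. It vanishes on $\partial\Omega$, because $W(\cdot,t)\in X$. By \eqref{sub},
$$
(\partial_t-\Delta)W=ae^{-\mu t}(\mu\phi+\Delta\phi)\ge0\quad\mbox{in }\Omega\times(0,\infty).
$$
We apply the weak maximum principle to $W+\delta(|x|^2+6t)$ on the intersection of $\Omega$ with a large ball, and let $\delta\downarrow0$. This gives $W\ge0$ in $\Omega$ for all $t$. Now integrate with respect to $d\nu(t)$ and use \eqref{nu}.
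\end{proof}

\section{Existence for $\la>\la_*$}

\begin{proof}[Proof of Theorem \ref{exist}]
Take $M:=\max_{[-1,1]}|F''|$ and set
$$
g(t):=Mt-F'(t),\qquad Tv:=K(g(v)).
$$
The function $g$ is odd and nondecreasing on $[-1,1]$, and $g(1)=M$ because $F'(1)=0$. Hence $T$ maps $\{v\in X:|v|\le1\}$ into itself. By the last assertion of Lemma \ref{comp}, $T$ preserves inequalities in $\Omega$ between functions of this set.

Since $\la>\la_*$, we can fix $R$ in \eqref{phi} so large that $\mu^\al<-F''(0)$. Then $g'(0)>M+\mu^\al$, so there is $\eps\in(0,1)$ such that
$$
g(t)\ge(M+\mu^\al)\,t\quad\mbox{for }0\le t\le\eps.
$$
Let $u_0:=\eps\phi$ and $u_{j+1}:=Tu_j$. Lemma \ref{comp}, with $v=g(u_0)$ and $a=(M+\mu^\al)\eps$, gives $u_1\ge u_0$ in $\Omega$. By induction,
$$
0<\eps\phi=u_0\le u_1\le u_2\le\dots\le1\quad\mbox{in }\Omega.
$$
As $u_j\in X$, the sequence converges at every point of $\R^3$. Its limit $u$ is screw-invariant and satisfies $|u|\le1$ and $u\circ\rho=-u$. It is positive in $\Omega$, zero on $H_\la$ and negative in $\rho(\Omega)$.

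By dominated convergence, $u=G*g(u)$. Thus $u$ is continuous, and \eqref{res} reads $(-\Delta)^\al u+Mu=Mu-F'(u)$, which is \eqref{AC}. The solution is classical by the regularity result quoted in Section 2.
\end{proof}

\begin{remark}
For $\al=1$, formula \eqref{nu} holds with $d\nu=e^{-Mt}dt$. The same proof then produces helicoidal solutions of the classical equation, as in \cite{DMP}.
\end{remark}

\section{Nonexistence for $\la\le\la_*$}

\begin{proof}[Proof of Theorem \ref{nonexist}]
Take $M:=\max\{|F''(t)|:|t|\le\|u\|_\infty\}$, and let $g(t)=Mt-F'(t)$ as before. Since $u$ has bounded derivatives up to order two, $K(-\Delta)^\al u=(-\Delta)^\al Ku$. Hence \eqref{AC} and \eqref{res} give $u=K(g(u))$. Set
$$
w:=u-u\circ\rho,\qquad h:=g(u)-g(u\circ\rho),\qquad m:=M+k^{2\al}.
$$
Since $\rho\circ\sigma_\la^\beta=\sigma_\la^{-\beta}\circ\rho$, both $w$ and $h$ belong to $X$. We have
\begin{equation}\label{lin}
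w=Kh\qquad\mbox{and}\qquad|h|\le m|w|.
\end{equation}
To check the inequality, note that $M-F''(0)\le m$, because $\la\le\la_*$. In case (a), \eqref{hp} gives $|g(t)|\le m|t|$ for $|t|\le\|u\|_\infty$, and $|u|+|u\circ\rho|=|w|$. In case (b), $0\le g'\le m$ on the same interval.

We claim that $w\equiv0$. Let $\phi$ be given by \eqref{phi} with $R=1$, and let $x=(re^{i\theta},s)\in\Omega$, so that $\psi(x)=r\sin(ks-\theta)$. The horizontal distance from $x$ to $H_\la$ is $r\sin(ks-\theta)$, and the vertical distance is at most $\frac\la2\sin(ks-\theta)$. As $w$ is Lipschitz and vanishes on $H_\la$, it follows that $|w|\le C\phi$ in $\Omega$ for some $C$.

If $v\in X$ and $|w|\le v$ in $\Omega$, then $mv\pm h\ge0$ in $\Omega$, and so $|w|\le mKv$ in $\Omega$ by \eqref{lin} and Lemma \ref{comp}. Iterating, we find for $x\in\Omega$ and every $n\ge1$ that
\begin{equation}\label{iter}
|w(x)|\le Cm^nK^n\phi(x)=Cm^n\int_{(0,\infty)^n}P_{t_1+\dots+t_n}\phi(x)\,d\nu(t_1)\cdots d\nu(t_n).
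\end{equation}
Now $\phi=\im(e^{iks}b(z))$ with $b(z)=\bar z/\sqrt{1+|z|^2}$. Denoting by $Q_t$ the heat semigroup of the plane, we have
$$
P_t\phi(x)=e^{-k^2t}\im\big(e^{iks}Q_tb(z)\big).
$$
Here $|Q_tb|\le1$, $|\nabla Q_tb|=O(t^{-1/2})$ uniformly in $z$, and $Q_tb(0)=0$ because $b(-z)=-b(z)$. So $Q_tb(z)\to0$ as $t\to\infty$. Given $x$ and $\delta>0$, there is therefore $C_\delta$ such that
$$
P_t\phi(x)\le\delta e^{-k^2t}+C_\delta e^{-(k^2+1)t}\quad\mbox{for all }t>0.
$$
Inserting this in \eqref{iter} and using \eqref{nu}, we obtain
$$
|w(x)|\le C\delta+CC_\delta\Big(\frac{M+k^{2\al}}{M+(k^2+1)^\al}\Big)^n.
$$
Letting $n\to\infty$ and then $\delta\to0$ shows that $w=0$ in $\Omega$. Since $w\in X$, the claim follows.

Thus $u=u\circ\rho$. In case (a) this gives $u^2\le0$, and we are done. In case (b), observe that we have not yet used that $u$ vanishes on $H_\la$. The claim therefore applies to each of the screw-invariant solutions $u(e^{i\tau}z,s)$, $\tau\in\R$, and gives $u(e^{i\tau}z,0)=u(e^{i\tau}\bar z,0)$. Taking $z=re^{i\tau}$, we get $u(re^{2i\tau},0)=u(r,0)=0$. So $u$ vanishes on the plane $\{s=0\}$, and hence everywhere by screw invariance.

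Finally, suppose that the zero set of $u$ is exactly $H_\la$. The homeomorphism $(z,s)\mapsto(e^{-iks}z,s)$ maps $\Omega$ onto a half-space, so $u$ has constant sign in $\Omega$ and in $\rho(\Omega)$. Since $u(0)=0$, equation \eqref{AC} at the origin gives
$$
\mathrm{P.V.}\int_{\R^3}\frac{u(y)}{|y|^{3+2\al}}\,dy=0,
$$
so the two signs are opposite. Then (a) holds and $u\equiv0$, a contradiction.
\end{proof}

\begin{remark}\label{scope}
The argument in \cite[Section 5]{CDP} uses that the Caffarelli-Silvestre extension $V(x,y)$ of $u$ vanishes on the whole of $H_\la\times(0,\infty)$. For screw-invariant $u$ this forces $u\circ\rho=-u$. Indeed, $\rho$ reverses the normal to $H_\la$ along the real axis. By screw invariance, $V(x,y)+V(\rho(x),y)$ then has zero Cauchy data on $H_\la\times(0,\infty)$. It solves an elliptic equation with analytic coefficients in $\{y>0\}$, so it vanishes identically. All such solutions thus fall under case (a). We do not know whether Theorem \ref{nonexist} remains true when neither (a) nor (b) is assumed.
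\end{remark}

\end{document}
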